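\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\GL}{\operatorname{\mathbf{GL}}}
\newcommand{\SL}{\operatorname{\mathbf{SL}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dR}{{\operatorname{dR}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\renewcommand{\phi}{\varphi}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{rque}[thm]{Remark}
\numberwithin{equation}{section}

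\begin{document}

\title[A short proof of the fullness conjectures]{A short proof of the fullness conjectures for products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kahn's theorem that the Hodge, Tate, de Rham--Betti and Ogus conjectures hold, in their strong form, for products of elliptic curves. The same lemma on the eigenvalues of one matrix separates the factors in all four cases. No motives or Tannakian categories are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Chapter 7 of Andr\'e's book \cite{andre} discusses four conjectural descriptions of the classes of algebraic cycles: the Hodge, Tate, de Rham--Betti and Ogus conjectures. They are recalled in \S\ref{s.review}. For a product $X$ of elliptic curves over a field $k$, their history is as follows.
\begin{itemize}
\item The Hodge conjecture goes back to Tate and Imai \cite{imai}.
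\item The Tate conjecture is due to Spie\ss\ \cite{spiess} over finite fields. In characteristic $0$ it follows from the Mumford--Tate conjecture for $X$ \cite{imai,lombardo}; see also \cite{lz} and \cite[Th.~4.1]{milne2}.
\item The de Rham--Betti conjecture was proved independently by Kreutz, Shen and Vial \cite{ksv} and by Kahn \cite{kahn}.
\item The Ogus conjecture was known when all factors have complex multiplication \cite[Th.~4.16]{ogus}, and for powers of one curve over $\Q$ \cite[7.4.3.1]{andre}.
\end{itemize}
Kahn \cite[Th.~1]{kahn}, with an appendix by Demarche, settled all four in general. Our purpose is to give a simpler proof of his theorem. Following him, call $k$ \emph{large} for $X$ if every endomorphism of $X_{\bar k}$ is defined over $k$; this can be achieved by a finite Galois extension. Put $K=\Q_\ell$ for the Tate conjecture and $K=\Q$ for the other three.

\begin{Thm}\label{t0}
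Let $X$ be a product of elliptic curves over $k$. Every Hodge, Tate, de Rham--Betti or Ogus class of codimension $n$ on $X$ is the class of an algebraic cycle with coefficients in $K$. If $k$ is large for $X$, it is a $K$-linear combination of products of $n$ divisor classes.
\end{Thm}

In the Tate case, $k$ is any finitely generated field and $\ell$ is any prime invertible in $k$. In the last two cases, $k$ is any number field.

\begin{Cor}\label{c0}
If $k$ is any field which is large for $X$, the $\Q$-algebra of cycles on $X$ modulo numerical equivalence is generated by divisors.
\end{Cor}

\begin{Rque}
Over a field which is not large, generation by divisors has to be understood after a finite extension, as it is in the category used by Kahn \cite[Def.~4.4]{clmot}. For instance, let $E/\Q$ have no complex multiplication, and let $X=E\times E^{(2)}\times E^{(3)}\times E^{(6)}$ be a product of quadratic twists. The divisor classes over $\Q$ come from the four factors. The $H^1\otimes H^1$-components of the graphs of the geometric isomorphisms $E\simeq E^{(2)}$ and $E^{(3)}\simeq E^{(6)}$ have a Galois invariant product, which is not a polynomial in these four classes.
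\end{Rque}

\subsection*{About the proof}
The main difficulty is to show that non-isogenous curves with complex multiplication contribute independent tori to the relevant group. In \cite{kahn}, these tori are told apart by quadratic characters of the absolute Galois group of the \emph{coefficient field}. This fails if two of the characters agree on that group. For the Tate conjecture, the remedy there is independence of $\ell$ over finite fields, and the Mumford--Tate conjecture for CM varieties over number fields. For the Ogus conjecture, it is a new fibre functor, obtained from Demarche's theorem on gerbes.

We let $\Gal(\Qb/\Q)$ act instead on the \emph{eigenvalues of one element} of the group (Lemma \ref{l.key}). The coefficient field then plays no role. The Hodge, Tate and de Rham--Betti conjectures become instances of one statement, Theorem \ref{t1}, with no distinction between ground fields or between primes $\ell$. For the Ogus conjecture we apply the same lemma to a crystalline Frobenius. It reduces the question to a single curve, where the Serre--Tate lifting theorem finishes the proof.

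Besides the three remedies above, this removes Chow--Lefschetz motives, Kolchin's theorem, categorical descent, the $p$-adic comparison theorem and Bost's algebraization theorem. The deep results that we keep are the theorems on $H^1$ recalled in Theorem \ref{t.input}, which \cite{kahn} also uses. To them we add Chebotarev's theorem and the lifting theorem just mentioned.

Several ingredients are not new. The plan of starting from $H^1$ and a connected group, and the use of quadratic characters, are those of \cite{kahn}. Lemma \ref{l.inv} is an easy case of \cite[Th.~3.2]{milne1}. Step 1 of Theorem \ref{t1} is the usual Goursat--Kolchin--Ribet argument \cite{kolchin,ribet}. For Frobenius eigenvalues, the independence behind Lemma \ref{l.key} is known: see \cite{spiess} and Poonen's lemma \cite[Lemma 3.1.1]{abs}. Frobenius tori are due to Serre \cite{ribetletters}, and Tang \cite{tang} applied them to the Ogus conjecture. The use of reduction modulo $p$ and of Serre--Tate theory for one curve follows \cite[Prop.~4.15]{ogus} and \cite[\S2]{tang}. Finally, \S\ref{s.drb} is a concrete form of the connectedness argument of Andr\'e reported in \cite{kahn}; compare \cite{ksv} and \cite[\S2.1]{bc}.

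\section{Review of the conjectures}\label{s.review}

Each conjecture asserts that the following classes of codimension $n$ on a smooth projective $k$-variety $Y$ are algebraic.
\begin{itemize}
\item For $k=\C$, a \emph{Hodge class} is an element of $H^{2n}_B(Y,\Q)$ of type $(n,n)$.
\item For $k$ finitely generated, with separable closure $k_s$, a \emph{Tate class} is an element of $H^{2n}(Y_{k_s},\Q_\ell(n))$ fixed by $\Gal(k_s/k)$.
\item For a number field $k\subset\C$, a \emph{de Rham--Betti class} is a pair $(\alpha,\beta)$ in $H^{2n}_\dR(Y/k)\times H^{2n}_B(Y,\Q)$ with $c(\alpha)=(2\pi\sqrt{-1})^n\beta$, where $c$ is the period isomorphism. Each of $\alpha$ and $\beta$ determines the other.
\item For a number field $k$, an \emph{Ogus class} is an element $\alpha\in H^{2n}_\dR(Y/k)$ such that $\phi_v\alpha=p^n\alpha$ for almost all finite places $v$. Here $p$ is the residue characteristic and $\phi_v$ is the semi-linear crystalline Frobenius of $H^*_\dR(Y/k)\otimes_kk_v$. (For the variant with the linearised Frobenius, see Remark \ref{r.lin}.)
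\end{itemize}
Classes of algebraic cycles have these properties. The last three notions are preserved by finite extensions of $k$.

\section{Background}\label{s.back}

Until the end of \S\ref{s.large}, $k$ is large for $X$. Theorem \ref{t0} is invariant under isogeny, so we may take
\[X=\prod_{i\in I}E_i^{m_i},\]
with the $E_i$ pairwise non-isogenous over $\bar k$. Put $D_i=\End(E_i)\otimes\Q$. We use the classical description of these algebras \cite{deuring}. Each $D_i$ is $\Q$, an imaginary quadratic field or, in positive characteristic, a quaternion algebra. Over an algebraically closed field, two curves with the same quadratic field are isogenous, and so are two curves with quaternion algebras. Call $i$ a \emph{CM index} if $D_i$ is a quadratic field. Thus the fields attached to the CM indices are distinct, and at most one $D_i$ is a quaternion algebra.

Let $H$ be Betti, $\ell$-adic or de Rham cohomology, with coefficient field $L=\Q$, $\Q_\ell$ or $k$ respectively. We trivialise Tate twists and put $V_i=H^1(E_i)$, so that
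\[H^*(X)=\bigotimes_{i\in I}\textstyle\bigwedge^*(V_i^{\oplus m_i}).\]
An element of $D_i$ acts on $V_i$ with its usual characteristic polynomial, of degree $2$ over $\Q$. We identify $D_i\otimes L$ with its image in $\End(V_i)$, which has dimension $1$, $2$ or $4$.

Let $M\subset\prod_i\GL(V_i)$ be the group of those $g=(g_i)$ for which $\det g_i$ is independent of $i$, and write $\nu(g)$ for this determinant. For $\alpha\in H^{2n}(X)$, define a closed $L$-subgroup
\[M_\alpha=\{g\in M\mid g\alpha=\nu(g)^n\alpha\}.\]
Let $S_i$ be the identity component of the centraliser of $D_i$ in $\SL(V_i)$. In the three cases above, it is $\SL(V_i)$, a maximal torus of $\SL(V_i)$, or trivial. Put $S=\prod_iS_i\subset M$. Then $S$ fixes $\alpha$ if and only if $S\subset M_\alpha$.

\section{Products of divisor classes}

\begin{lemma}\label{l.inv}
An element of $H^{2n}(X)$ fixed by $S$ is an $L$-linear combination of products of $n$ classes of divisors defined over $k$.
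\end{lemma}

\begin{proof}
We may extend the coefficients to $\bar L$. The invariants of $S$ form the tensor product of the algebras $R_i=\bigwedge^*(V_i^{\oplus m_i})^{S_i}$.

If $S_i=\SL(V_i)$, then $R_i$ is a quotient of the invariants in the tensor algebra. So it is generated in degree $2$, by the first fundamental theorem for $\SL_2$ \cite[Ch.~VI]{weyl}. If $S_i$ is a maximal torus, choose a basis $(x_a,y_a)$ of $V_i^{\oplus m_i}$, with the $x_a$ of weight $1$ and the $y_a$ of weight $-1$; then the $x_ay_b$ generate $R_i$. At most one index remains. Since the other algebras are even, only the even part of its exterior algebra contributes to $H^{2n}(X)$, and this part is also generated in degree $2$.

The degree $2$ part of $R_i$ is a sum of pull-backs of $H^2(E_i)$ and of $(V_i\otimes V_i)^{S_i}\subset H^2(E_i\times E_i)$. The first space is spanned by the class of the origin. Poincar\'e duality identifies the second with $\End_{S_i}(V_i)=D_i\otimes\bar L$. It is therefore spanned by K\"unneth components of graphs of endomorphisms. Such a component differs from the class of the graph by a combination of the classes of $0\times E_i$ and $E_i\times0$.
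\end{proof}

\section{Large ground fields}\label{s.large}

\begin{lemma}\label{l.key}
Let $\Omega$ be an algebraically closed extension of $L$, let $g\in M(\Omega)$ and let $J\subset I$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item for $i\notin J$, $g_i$ is a scalar;
\item for $i\in J$, the eigenvalues $\pi_i,\bar\pi_i$ of $g_i$ are conjugate numbers of degree $2$ over $\Q$, and $\pi_i/\bar\pi_i$ is not a root of unity;
\item the fields $\Q(\pi_i)$, $i\in J$, are distinct.
\end{enumerate}
Then every closed subgroup of $M_\Omega$ containing $g$ contains, for each $i\in J$, the maximal torus $T_i$ of $\SL(V_i)_\Omega$ which commutes with $g_i$.
\end{lemma}

\begin{proof}
We may assume $J\ne\emptyset$. Then $q=\nu(g)$ is rational, and the scalars in (i) are square roots of $q$. Diagonalise $g$, and let $x_i,y_i$ be the coordinates on the diagonal torus of $\GL(V_i)$. A closed subgroup of a torus is an intersection of kernels of characters. So it suffices to show that a character $\prod_ix_i^{a_i}y_i^{b_i}$ which kills $g$ satisfies $a_i=b_i$ for all $i\in J$.

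Write $[x]$ for the image of $x$ in the $\Q$-vector space $\Qb^*\otimes\Q$. Since $\pi_i^2=q\,\pi_i/\bar\pi_i$, evaluating the square of the character at $g$ gives
\[\Big(\sum_{i\in I}(a_i+b_i)\Big)[q]+\sum_{i\in J}(a_i-b_i)[\pi_i/\bar\pi_i]=0.\]
The group $\Gal(\Qb/\Q)$ fixes $[q]$, and acts on the nonzero vector $[\pi_i/\bar\pi_i]$ by the quadratic character of $\Q(\pi_i)$. These characters are distinct and nontrivial. Eigenspaces for distinct characters are in direct sum, so $a_i=b_i$.
\end{proof}

\begin{thm}\label{t1}
Let $G$ be a connected closed $L$-subgroup of $M$ such that
\begin{enumerate}[label={\rm(\Alph*)}]
\item each $V_i$ is a semi-simple $G$-module;
\item $\End_G(V_i)=D_i\otimes L$, and $\Hom_G(V_i,V_j)=0$ for $i\ne j$;
\item the subgroup of those $g\in G(L)$ with $g_i\in D_i$ for every CM index $i$ is Zariski dense in $G$.
\end{enumerate}
Then $S\subset G$.
\end{thm}

Condition (C) follows from (B) when $L=\Q$. Indeed, $G(\Q)$ is dense in $G$ \cite[18.3]{borel}, and a quadratic field is its own centraliser in $M_2(\Q)$.

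\begin{proof}
We work over $\bar L$, where (A) and (B) remain true. By (A), the Lie algebra $\fg$ of $G$ is reductive.

\emph{Step 1: the indices with $D_i=\Q$.} By (A) and (B), $V_i$ is an irreducible $\fg$-module. Hence some simple ideal $\fh$ of $\fg$ acts nontrivially on it, and maps isomorphically onto $\fsl(V_i)$. Write $\fg=\fh\times\fh'$. Suppose that $\fh$ acts nontrivially on $V_j$. Then $V_i\simeq V_j$ as $\fh$-modules, since $\fsl_2$ has only one nontrivial representation of dimension $2$. By Schur's lemma, each element of $\fh'$ acts on both by scalars. These scalars agree because $G\subset M$. Thus $V_i\simeq V_j$ as $G$-modules, and $j=i$ by (B). It follows that $\fh$ is the factor $\fsl(V_i)$ of $\prod_j\fsl(V_j)$, so $\SL(V_i)\subset G$.

\emph{Step 2: the CM indices.} Let $J$ be the set of these indices. For $i\in J$, (B) shows that $G$ acts on $V_i$ by two distinct characters. Let $\chi_i$ be their ratio. As $G$ is connected, $\chi_i^{12}\ne1$. As $G$ is irreducible, (C) provides $g\in G(L)$ with $g_i\in D_i$ and $\chi_i(g)^{12}\ne1$ for all $i\in J$. A root of unity in a quadratic field has order dividing $12$, so $g$ satisfies (ii) of Lemma \ref{l.key}. It satisfies (iii) because the fields $D_i$ are distinct.

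If $D_i$ is a quaternion algebra, $g_i$ is a scalar by (B). If $D_i=\Q$, Step 1 allows us to make $g_i$ a scalar, by multiplying $g$ by an element of $\SL(V_i)(\bar L)$. Now Lemma \ref{l.key} applies, and shows that $G$ contains $T_i=S_i$ for all $i\in J$.
\end{proof}

\section{Descent}\label{s.desc}

The first assertion of Theorem \ref{t0} follows from the second. Choose a finite Galois extension $l/k$ which is large for $X$, and let $f:X_l\to X$ be the projection. Let $\alpha$ be a Tate class, an Ogus class, or the de Rham component of a de Rham--Betti class. By the second assertion, $\alpha$ becomes the class of a cycle $Z$ on $X_l$ with coefficients in $K$. We have $f^*f_*Z=\sum_{\sigma\in\Gal(l/k)}\sigma Z$. The cycle class map is Galois equivariant and $\alpha$ is invariant, so $\alpha$ is the class of $f_*Z/[l:k]$.

From now on $k$ is large. We shall prove that each class is fixed by $S$, and then apply Lemma \ref{l.inv}. Invariance under $S$ can be checked after a further finite extension of $k$, so we may make one for that purpose.

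\section{Proof of Theorem \ref{t0}}

Here are the results on $H^1$ that we need; see \cite[Th.~7.1.7.5]{andre}. A \emph{de Rham--Betti structure} is a finite-dimensional $\Q$-vector space with a $\Qb$-form of its complexification. Morphisms are the $\Q$-linear maps which respect the $\Qb$-forms.

\begin{thm}\label{t.input}
Let $E,E'$ be elliptic curves over a field $F$. In each of the following categories, $H^1(E)$ is semi-simple and the natural map
\[\Hom(E',E)\otimes K\to\Hom(H^1(E),H^1(E'))\]
is bijective:
\begin{enumerate}[label={\rm(\alph*)}]
\item rational Hodge structures, for $F=\C$ (Riemann);
\item $\ell$-adic Galois representations, for $F$ finitely generated and $\ell$ invertible in $F$ (Tate, Zarhin, Mori, Faltings \cite{tate,mb,fw});
\item de Rham--Betti structures, for $F=\Qb$ (Andr\'e, from W\"ustholz's analytic subgroup theorem; see also \cite[Th.~1]{ksv}).
\end{enumerate}
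\end{thm}

For each of the first three conjectures, we exhibit a group $G$ which satisfies the hypotheses of Theorem \ref{t1} and lies in $M_\alpha$ for every class $\alpha$ under consideration. Then $S\subset G\subset M_\alpha$. Since $L=K$ in these cases, Lemma \ref{l.inv} concludes.

\subsection{The Hodge conjecture}
Let $G$ be the Mumford--Tate group. It is the smallest $\Q$-subgroup of $M$ whose real points contain the image of the homomorphism $\C^*\to M(\mathbf R)$ defining the Hodge structures. It is connected, and lies in $M_\alpha$ for each Hodge class $\alpha$. Its subrepresentations and equivariant maps are the Hodge substructures and the morphisms of Hodge structures. So Theorem \ref{t.input}(a) gives (A) and (B), and (C) follows.

\subsection{The Tate conjecture}\label{s.tate}
Since $\bigwedge^2V_i=\Q_\ell(-1)$, the group $\Gal(k_s/k)$ acts through $M(\Q_\ell)$. Let $G$ be the Zariski closure of its image. It lies in $M_\alpha$ for each Tate class $\alpha$. After a finite extension of $k$, it is connected. Theorem \ref{t.input}(b) gives (A) and (B).

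To check (C), spread out the $E_i$ and their endomorphisms over a normal integral scheme $B$ of finite type over $\Z[1/\ell]$, with function field $k$. By Chebotarev's theorem \cite[Th.~7]{serre}, the Frobenius elements at closed points generate a dense subgroup of $\pi_1(B)$. A geometric Frobenius at $b$ acts on $V_i$ as the Frobenius endomorphism of the fibre $E_{i,b}$. If $i$ is a CM index, this endomorphism commutes with the quadratic field $D_i\subset\End(E_{i,b})\otimes\Q$. Such a field is its own centraliser in that algebra, so the endomorphism lies in $D_i$. This proves (C).

\subsection{The de Rham--Betti conjecture}\label{s.drb}
Here $H$ is Betti cohomology. Put $W_i=H^1_\dR(E_i/\Qb)$. The period isomorphism $c=(c_i)$ is a complex point of the $\Qb$-variety $\prod_i\operatorname{Isom}(W_i,V_i\otimes\Qb)$. Its Zariski closure $Z$ over $\Qb$ is irreducible. Choose $z\in Z(\Qb)$. Then
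\begin{equation}\label{eq.spec}
\text{every polynomial relation over $\Qb$ satisfied by $c$ is satisfied by $z$.}
\end{equation}
Put $h=cz^{-1}$, and let $G$ be the smallest closed $\Q$-subgroup of $\prod_i\GL(V_i)$ with $h\in G(\C)$. It contains $Zz^{-1}$, which is irreducible and contains both $1$ and $h$. So $h$ lies in the identity component, and $G$ is connected.

Compute determinants in the bases of $H^2(E_i)$ given by the class of a point, so that $\det c_i=2\pi\sqrt{-1}$ for all $i$. For a de Rham--Betti class $(\alpha,\beta)$ we have
\[\det c_i=\det c_j,\qquad c(\alpha)=(\det c_i)^n\beta.\]
By \eqref{eq.spec} the same relations hold for $z$. Hence $h\in M_\beta(\C)$, and $G\subset M_\beta$.

Let $U$ be a $\Q$-subspace of $V_i\oplus V_j$. If $G$ stabilises $U$, then $c^{-1}(U_\C)=z^{-1}(U_\C)$ is defined over $\Qb$. Conversely, if $c^{-1}(U_\C)$ is defined over $\Qb$, it equals $z^{-1}(U_\C)$ by \eqref{eq.spec}; so $h$ stabilises $U_\C$, and $G$ stabilises $U$. Thus the $G$-submodules are exactly the de Rham--Betti substructures. Taking graphs, the $G$-equivariant maps $V_i\to V_j$ are exactly the morphisms of de Rham--Betti structures. So Theorem \ref{t.input}(c) gives (A) and (B), and (C) follows.

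\subsection{The Ogus conjecture}\label{s.ogus}
Now $H$ is de Rham cohomology and $L=k$. We use the following form of the theorems of Serre--Tate and Grothendieck--Messing.

\begin{thm}[{\cite[Ch.~V]{messing}, \cite[Th.~3.15]{bo}}]\label{t.lift}
Let $\mathcal E$ be an elliptic curve over $\Z_p$, with $p>2$, and let $f$ be an endomorphism of its special fibre. If the crystalline action of $f$ on $H^1_\dR(\mathcal E/\Z_p)\otimes\Q_p$ preserves the line of invariant differentials, then a nonzero multiple of $f$ lifts to $\mathcal E$.
\end{thm}

Consider places $v$ of $k$ with $k_v=\Q_p$ and $p\ge5$, at which all the $E_i$ have good reduction. At such a place $\phi_v$ is linear. It acts on $V_i\otimes k_v$ as the Frobenius endomorphism of the reduction of $E_i$. Its eigenvalues $\pi_i,\bar\pi_i$ are the roots of $t^2-a_it+p$, where $a_i\in\Z$ is the trace of Frobenius and $a_i^2<4p$. Call $v$ \emph{good} if no $a_i$ is divisible by $p$ and the fields $\Q(\pi_i)$ are distinct.

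\begin{lemma}\label{l.good}
After a finite extension of $k$, there are infinitely many good places.
\end{lemma}

\begin{proof}
Fix $\ell$, and extend $k$ so that the $\ell$-adic group $G$ of \S\ref{s.tate} is connected. Consider the class function
\[P(g)=\prod_i\tr g_i\cdot\prod_{i\ne j}\big(\tr g_i^{12}-\tr g_j^{12}\big)\]
on $G$. None of its factors is identically zero. For $\tr g_i$, take $g=1$. For the others, non-isomorphic semi-simple representations have different characters, and the map $g\mapsto g^{12}$ is dominant because its differential at $1$ is invertible. As $G$ is irreducible, $P$ is nonzero on a nonempty open subset of $\Gal(\bar k/k)$. By Chebotarev's theorem, this subset contains the geometric Frobenius elements of infinitely many places of degree one.

Let $v$ be such a place, unramified and of good reduction, with $p\ge5$ and $p\ne\ell$. Then $0<|a_i|<2\sqrt p<p$, so $p\nmid a_i$. Suppose that $\Q(\pi_i)=\Q(\pi_j)$ with $i\ne j$. In this imaginary quadratic field, $\pi_i$, $\bar\pi_i$ and $\pi_j$ generate prime ideals of norm $p$, and $p=\pi_i\bar\pi_i$. So $\pi_j$ is a unit times $\pi_i$ or $\bar\pi_i$. Units have order dividing $12$, so $\pi_i^{12}+\bar\pi_i^{12}=\pi_j^{12}+\bar\pi_j^{12}$. This contradicts the choice of $v$.
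\end{proof}

Let $\alpha$ be an Ogus class, and let $A_i=M_\alpha\cap\SL(V_i)$ be its stabiliser in $\SL(V_i)$, a group over $k$. For almost all good $v$, we have $\phi_v\in M_\alpha(k_v)$. Moreover $\pi_i/\bar\pi_i$ is not a root of unity, since its trace $a_i^2/p-2$ is not an integer. So Lemma \ref{l.key} applies to $\phi_v$ with $J=I$. For infinitely many good $v$, it gives:
\begin{equation}\label{eq.tor}
\text{over $\bar k_v$, $A_i$ contains the maximal torus of $\SL(V_i)$ commuting with $\phi_v$.}
\end{equation}
We show that $S_i$ fixes $\alpha$, one index at a time.

If $i$ is a CM index, $\phi_v$ commutes with $D_i$, so the torus in \eqref{eq.tor} is $S_i$.

Suppose that $D_i=\Q$. If $\dim A_i\ge2$, then $A_i$ contains a Borel subgroup of $\SL(V_i)$ over $\bar k$. The $\SL(V_i)$-orbit of $\alpha$ is then a complete connected subvariety of a vector space, hence a point. It remains to exclude $\dim A_i=1$. In that case let $u\in\fsl(V_i)$ span the Lie algebra of $A_i$ over $k$. By \eqref{eq.tor}, $u$ and $\phi_v$ have the same two eigenlines, for infinitely many good $v$.

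Choose a basis $\omega,\eta$ of $V_i$ with $\omega$ an invariant differential, and write $u\omega=a\omega+b\eta$ with $a,b\in k$. For almost all $v$, this is a basis of the de Rham cohomology of the smooth model of $E_i$ at $v$, and the matrix of $u$ is $v$-integral. Take one of the good places above with this property. Modulo $v$, the map $\phi_v$ kills $\omega$, because Frobenius has zero differential. It is nonzero modulo $v$, because $p\nmid a_i$. So its kernel modulo $v$ is the line spanned by $\omega$. As $u$ commutes with $\phi_v$, we get $b\equiv0\pmod v$. This holds for infinitely many $v$, so $b=0$.

Thus $\omega$ is an eigenvector of $u$, hence of $\phi_v$. By Theorem \ref{t.lift}, a nonzero multiple of the Frobenius endomorphism lifts to $E_i$ over $k_v$. Since $\pi_i\notin\Q$, the curve $E_i$ has complex multiplication over $\bar k_v$, hence over $\bar k$. This contradicts $D_i=\Q$.

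We have shown that $S$ fixes $\alpha$. Return to the original large field $k$. By Lemma \ref{l.inv}, $\alpha=\sum_jc_j\delta_j$ with $c_j\in k$, where the $\delta_j$ are $k$-linearly independent products of divisor classes. For almost all $v$, both $\alpha$ and the $\delta_j$ satisfy $\phi_vx=p^nx$. By semi-linearity, each $c_j$ is fixed by the Frobenius automorphism of $k_v$, so it lies in $\Q_p$. Hence almost all primes split completely in $\Q(c_j)$, and $c_j\in\Q$ by Chebotarev's theorem. This completes the proof of Theorem \ref{t0}.\qed

\begin{rque}\label{r.lin}
Only places of degree one were used to show that $S$ fixes $\alpha$. So one may also ask merely that $\phi_v^{f_v}\alpha=q_v^n\alpha$ for almost all $v$, where $q_v=p^{f_v}$ is the order of the residue field. Over a large field, such a class is a $k$-linear combination of products of divisor classes.
\end{rque}

\begin{proof}[Proof of Corollary \ref{c0}]
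The variety $X$, its endomorphisms and a given cycle $Z$ of codimension $n$ are defined over a finitely generated subfield of $k$. By Theorem \ref{t0}, the $\ell$-adic class of $Z$ is a $\Q_\ell$-linear combination of products of $n$ divisors. The same is then true of the linear form $Y\mapsto\deg(Z\cdot Y)$ on cycles of dimension $n$. All the forms involved take rational values, so the coefficients can be chosen in $\Q$.
\end{proof}

\end{document}
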